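# HIGH ORDER MULTI-SCALE WALL-LAWS: A SHORT PROOF IN THE PERIODIC CASE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the wall-laws of [D. Bresch, V. Milisic, Quart. Appl. Math., 68, 229–253, (2010)] for the Poisson equation above a periodic rough wall of thickness $\epsilon$. The main result of that work is the exponential convergence of a second order boundary layer approximation and of the associated explicit wall-law. We prove it in a few lines, under the same hypotheses and in a stronger form. The exponential map turns the unbounded cell into a bounded domain, so that the decay of the correctors is just the smoothness of a harmonic function at an interior point. The same tools show that the rate $\epsilon^{3/2}$ stated there for the implicit multi-scale wall-law is incorrect: unless the wall is flat, the error is exactly of order $\epsilon$. We give a modified coefficient for which the error is $O(\epsilon^2)$ uniformly.

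**1. Introduction.** A wall-law replaces the no-slip condition on a rough boundary by a condition on a nearby flat interface, so that the roughness need not be meshed. For periodic walls, such laws were derived from boundary layer correctors by ACHDOU, PIRONNEAU and VALENTIN [1] and by JÄGER and MIKELIĆ [10]. For scalar equations, the exponential stabilization of the correctors is studied in [2], and an exponentially accurate approximation away from asperities of fixed height is proved in [3].

BRESCH and MILISIC [7] observed that averaging the correctors limits the accuracy, and proposed to keep the oscillations in the boundary condition. Their main result is that a second order approximation, and the explicit wall-law given by its trace, converge exponentially [7, prop. 4 and 7]. (Statement numbers refer to the arXiv version.) Their proof has three steps. The cell problems are solved in a half-strip and analyzed through a Steklov-Poincaré operator and Fourier series. An infinite cascade of correctors is then summed. Finally, the error is bounded by energy estimates and a duality argument. The later work [6] relies on this construction, and we know of no shorter one.

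In this paper each step becomes elementary.

- The map $y\mapsto e^{-y_2+iy_1}$ sends the cell onto a bounded domain and its infinite end to an interior point. A cell problem is then an ordinary Dirichlet problem (appendix A.1).
- The approximation is a linear combination of two functions that already vanish on the rough wall, so no cascade is needed (section 3.2).
- The error is harmonic, and the maximum principle and Dirichlet's principle bound it directly (theorem 3.2 and proposition 2).

These three short arguments are the whole proof of the main result. No statement of [7] is used.

We then turn to the implicit law of [7, thm. 5.1], a Robin condition whose coefficient is the trace of the first corrector $\beta$. We cannot reprove that theorem, because its error estimate is false for every non-flat wall (proposition 3). We determine the true error, and we show that the coefficient $\beta/(1+\partial_2\beta)$ yields more than the announced accuracy (proposition 4).

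The ingredients are classical. Conformal maps are a standard way to compute harmonic fields near rough walls [5, 13]. Those works flatten the wall, whereas we only need the exponential. In the new variable the channel is a domain with a hole of radius $e^{-1/\epsilon}$, and our ansatz is the analogue of the summed logarithmic expansions of WARD, HENSHAW and KELLER [14]. The Robin cell problem of section 5.2 comes from the theory of effective slip, where it is known that the effective slip length falls below the mean local one [4, 11]. Defining a local slip length as the ratio of velocity to shear is also usual there [12]. The correctors and the explicit laws are those of [7]. Our contribution is the short proof, together with the disproof and repair of the implicit estimate. The method is specific to the scalar two-dimensional problem.

**2. The model problem and two classical principles.**

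HYPOTHESES 2.1. *The function $f$ is Lipschitz and $2\pi$-periodic, and $-1\le f\le-\delta$ for some $\delta>0$. The length $L$ is fixed and $L/(2\pi\epsilon)$ is a positive integer.*

These hypotheses are in force throughout. Periodicity is built into the domains by taking $x_1\in\mathbb R/L\mathbb Z$ and $y_1\in\mathbb R/2\pi\mathbb Z$. We set

$$\Omega^\epsilon=\{\epsilon f(x_1/\epsilon)<x_2<1\},\qquad \Omega^0=\{0<x_2<1\},$$

and denote by $\Gamma^\epsilon$ the rough wall, by $\Gamma^0$ the line $x_2=0$ and by $\Gamma^1$ the line $x_2=1$. At the microscopic scale,

$$Z=\{y_2>f(y_1)\},\quad P^0=\partial Z,\quad Z^+=\{y_2>0\},\quad \Gamma=\{y_2=0\}.$$

A bar denotes the mean value over $\Gamma$. Given a constant $C$, the exact solution $u^\epsilon\in H^1_0(\Omega^\epsilon)$ is defined by

$$-\Delta u^\epsilon=C\ \text{ in }\Omega^\epsilon,\qquad u^\epsilon=0\ \text{ on }\Gamma^\epsilon\cup\Gamma^1. \tag{2.1}$$

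The constants $c$, and those implied by $O(\cdot)$, do not depend on $\epsilon$. Note that $\epsilon\le L/2\pi$ and $e^{-1/\epsilon}\le\epsilon$.

Let $\omega$ be a bounded Lipschitz domain of the plane or of the cylinder, and let $s\in H^1(\omega)$. There is a unique harmonic $w\in H^1(\omega)$ with the same trace as $s$. It satisfies the maximum principle and Dirichlet's principle (see [8, ch. 8]):

$$\inf_{\partial\omega}s\le w\le\sup_{\partial\omega}s, \tag{M}$$

$$\|\nabla w\|_{L^2(\omega)}\le\|\nabla s\|_{L^2(\omega)}. \tag{D}$$

**3. The full boundary layer corrector.**

**3.1. The cell problems.** Both correctors are covered by one statement, proved in appendix A.1.

THEOREM 3.1. *Let $h$ be a Lipschitz function on $P^0$. There is a unique harmonic function $v$ in $Z$ such that $\nabla v\in L^2(Z)$ and $v=h$ on $P^0$. It satisfies $\min h\le v\le\max h$ and*

$$|v(y)-\overline v|+|\nabla v(y)|\le c\,e^{-y_2},\qquad y_2\ge0. \tag{3.1}$$

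*If $v$ is constant on $\Gamma$, then $h$ is constant.*

We call $\beta$ the solution for $h=-y_2$ and $\gamma$ the solution for $h=-y_2^2$. Thus $\delta\le\beta\le1$ and $-1\le\gamma\le0$.

**3.2. The second order approximation.** The functions $x_2+\epsilon\beta(x/\epsilon)$ and $x_2^2+\epsilon^2\gamma(x/\epsilon)$ vanish on $\Gamma^\epsilon$, and their Laplacians are $0$ and $2$. Hence, for any constant $a$,

$$u_\epsilon^{2,\infty}:=a\Big(x_2+\epsilon\beta\Big(\frac x\epsilon\Big)\Big)-\frac C2\Big(x_2^2+\epsilon^2\gamma\Big(\frac x\epsilon\Big)\Big) \tag{3.2}$$

satisfies the equation in (2.1) and the condition on $\Gamma^\epsilon$. We split it as $u^2+T$, where

$$u^2:=a(x_2+\epsilon\overline\beta)-\frac C2(x_2^2+\epsilon^2\overline\gamma),\qquad T:=\epsilon a\Big(\beta\Big(\frac x\epsilon\Big)-\overline\beta\Big)-\frac{C\epsilon^2}2\Big(\gamma\Big(\frac x\epsilon\Big)-\overline\gamma\Big),$$

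and we choose $a$ so that $u^2=0$ on $\Gamma^1$:

$$a:=\frac C2\,\frac{1+\epsilon^2\overline\gamma}{1+\epsilon\overline\beta}. \tag{3.3}$$

Since $\partial_2u^2=a$ and $\partial_2^2u^2=-C$ on $\Gamma^0$, this is exactly the approximation [7, (4.1), (4.5)]. (In the expanded formula of [7, §3.3], the term with the factor $\epsilon\overline\gamma/(1+\epsilon\overline\beta)$ needs a minus sign for the function to vanish on $\Gamma^\epsilon$.)

THEOREM 3.2. *One has*

$$\|u^\epsilon-u_\epsilon^{2,\infty}\|_{L^\infty(\Omega^\epsilon)}\le c\,\epsilon\,e^{-1/\epsilon},\qquad \|u^\epsilon-u_\epsilon^{2,\infty}\|_{H^1(\Omega^\epsilon)}\le c\,e^{-1/\epsilon}.$$

*Proof.* The error $r:=u_\epsilon^{2,\infty}-u^\epsilon\in H^1(\Omega^\epsilon)$ is harmonic, vanishes on $\Gamma^\epsilon$, and equals $g(x_1):=T(x_1,1)$ on $\Gamma^1$. As $a$ is bounded, (3.1) at $y_2=1/\epsilon$ gives

$$|g|+\epsilon|g'|\le c\,\epsilon\,e^{-1/\epsilon}.$$

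The first estimate follows from (M), and it controls $\|r\|_{L^2(\Omega^\epsilon)}$. The function $s=\max(x_2,0)\,g(x_1)$ has the same trace as $r$, and $|\nabla s|\le c\,e^{-1/\epsilon}$. So the second estimate follows from (D). □

This contains [7, prop. 4]: the $H^1$ bound is the same, and the uniform bound improves the $L^2(\Omega^0)$ bound $c\sqrt\epsilon\,e^{-1/\epsilon}$ stated there.

**4. Averaged wall-laws.** The second order averaged law of [7] has the solution $u^2$. The first order one has the solution $u^1$ obtained by replacing $\overline\gamma$ with $0$ in $u^2$ and in $a$. For a bounded function $v$ on $Z^+$, put

$$W[v](x):=\frac C2\Big(x_2(1-x_2)+\epsilon\,v\Big(\frac x\epsilon\Big)-\epsilon\,\overline v\,x_2\Big).$$

Since $a=\frac C2(1-\epsilon\overline\beta)+O(\epsilon^2)$, theorem 3.2 gives, uniformly in $\Omega^0$,

$$u^\epsilon=W[\beta]+O(\epsilon^2),\qquad u^j=W[\overline\beta]+O(\epsilon^2)\quad(j=1,2). \tag{4.1}$$

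Moreover, if $v$ satisfies (3.1), the change of variables $x=\epsilon y$ yields

$$\Big\|v\Big(\frac\cdot\epsilon\Big)-\overline v\Big\|_{L^2(\Omega^0)}=\sqrt{\frac{L\epsilon}{2\pi}}\,\Big(\|v-\overline v\|_{L^2(Z^+)}+O(e^{-1/\epsilon})\Big). \tag{4.2}$$

PROPOSITION 1. *For $j=1,2$,*

$$\|u^\epsilon-u^j\|_{L^2(\Omega^0)}=\frac{|C|}2\sqrt{\frac L{2\pi}}\;\|\beta-\overline\beta\|_{L^2(Z^+)}\,\epsilon^{3/2}+O(\epsilon^2).$$

*Proof.* By (4.1), $u^\epsilon-u^j=\frac{C\epsilon}2(\beta(x/\epsilon)-\overline\beta)+O(\epsilon^2)$. Apply (4.2). □

By the last assertion of theorem 3.1, the leading coefficient is nonzero when $C\ne0$ and $f$ is not constant. We thus recover [7, prop. 5] together with its optimality, which was observed numerically there.

**5. Multi-scale wall-laws.**

**5.1. The explicit wall-laws.** The second order explicit law [7, (5.2)] defines $\mathcal V_\epsilon\in H^1(\Omega^0)$ by

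$$\begin{cases}-\Delta\mathcal V_\epsilon=C&\text{in }\Omega^0,\\ \mathcal V_\epsilon=\epsilon a\,\beta(x_1/\epsilon,0)-\frac C2\epsilon^2\gamma(x_1/\epsilon,0)&\text{on }\Gamma^0,\\ \mathcal V_\epsilon=0&\text{on }\Gamma^1.\end{cases}$$

The first order law [7, (5.1)] defines $\mathcal U_\epsilon$ in the same way, with the datum $\frac{C\epsilon}{2(1+\epsilon\overline\beta)}\beta(x_1/\epsilon,0)$ on $\Gamma^0$.

PROPOSITION 2. *One has*

$$\|u^\epsilon-\mathcal V_\epsilon\|_{L^\infty(\Omega^0)}\le c\,\epsilon\,e^{-1/\epsilon},\qquad\|u^\epsilon-\mathcal U_\epsilon\|_{L^\infty(\Omega^0)}\le c\,\epsilon^2.$$

*Proof.* By (3.2), $\mathcal V_\epsilon=u_\epsilon^{2,\infty}$ on $\Gamma^0$. So $\mathcal V_\epsilon-u^\epsilon$ is harmonic in $\Omega^0$, vanishes on $\Gamma^1$, and equals $r$ on $\Gamma^0$. Theorem 3.2 and (M) give the first bound. The data of $\mathcal U_\epsilon$ and $\mathcal V_\epsilon$ differ by $O(\epsilon^2)$, so (M) gives the second. □

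This contains [7, prop. 6 and 7] and completes the proof of the main result of [7].

REMARK 5.1. *A reflection doubles the exponent. The function $T^*(x)=T(x_1,2-x_2)$ is harmonic in $\Omega^\epsilon$, equals $g$ on $\Gamma^1$, and is $O(\epsilon e^{-2/\epsilon})$ for $x_2\le0$. Applying* (M) *to $r-T^*$ gives $r=O(\epsilon e^{-2/\epsilon})$ on $\Gamma^0$. Hence $\|u^\epsilon-\mathcal V_\epsilon\|_{L^\infty(\Omega^0)}\le c\,\epsilon\,e^{-2/\epsilon}$.*

**5.2. Implicit wall-laws with an arbitrary coefficient.** Let $b$ be a smooth, positive, $2\pi$-periodic function, on which the constants may now depend. We consider

$$\begin{cases}-\Delta\Upsilon^b_\epsilon=C&\text{in }\Omega^0,\\ \Upsilon^b_\epsilon=\epsilon\,b(x_1/\epsilon)\,\partial_2\Upsilon^b_\epsilon&\text{on }\Gamma^0,\\ \Upsilon^b_\epsilon=0&\text{on }\Gamma^1.\end{cases} \tag{5.1}$$

The form $\int_{\Omega^0}\nabla u\cdot\nabla v+\int_{\Gamma^0}uv/(\epsilon b)$ is continuous and coercive on the $H^1$ functions vanishing on $\Gamma^1$. So (5.1) has a unique solution by the Lax-Milgram theorem. Weak solutions of Dirichlet and Robin problems with smooth boundary, coefficients and data are smooth up to the boundary [9, ch. 2], and this applies to $\Upsilon_\epsilon^b$.

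The oscillating coefficient creates a boundary layer of its own. It is described by the next lemma, proved in appendix A.2.

LEMMA 5.1. *There is a unique $\psi$, smooth on $Z^+\cup\Gamma$ with $\nabla\psi\in L^2(Z^+)$, such that*

$$\Delta\psi=0\ \text{ in }Z^+,\qquad\psi=b\,(1+\partial_2\psi)\ \text{ on }\Gamma. \tag{5.2}$$

*It is bounded and satisfies* (3.1). *If $b$ is not constant, then $\overline\psi<\overline b$.*

THEOREM 5.2. *Uniformly in $\Omega^0$,*

$$u^\epsilon-\Upsilon^b_\epsilon=\frac{C\epsilon}2\Big((\beta-\psi)\Big(\frac x\epsilon\Big)-(\overline\beta-\overline\psi)\,x_2\Big)+O(\epsilon^2). \tag{5.3}$$

*Consequently,*

$$\|u^\epsilon-\Upsilon^b_\epsilon\|_{L^2(\Omega^0)}=\frac{|C|}2\sqrt{\frac L3}\;|\overline\beta-\overline\psi|\,\epsilon+O(\epsilon^{3/2}). \tag{5.4}$$

*Proof.* The function $\Theta:=W[\psi]-\Upsilon_\epsilon^b$ is harmonic and smooth up to the boundary. On $\Gamma^1$ it is $O(\epsilon e^{-1/\epsilon})$ by (3.1). On $\Gamma^0$, (5.1) and (5.2) give

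$$\Theta-\epsilon b\,\partial_2\Theta=\frac{C\epsilon}2\Big(\psi-b\,(1+\partial_2\psi-\epsilon\overline\psi)\Big)=\frac C2\,\epsilon^2\,b\,\overline\psi .$$

The maximum of $|\Theta|$ is attained on $\Gamma^0\cup\Gamma^1$. If it is attained at a point of $\Gamma^0$, then $\Theta\,\partial_2\Theta\le0$ at that point, and so $|\Theta|\le|\Theta-\epsilon b\,\partial_2\Theta|$ there. In both cases $\max|\Theta|\le c\,\epsilon^2$. With (4.1), this proves (5.3).

By (4.2), replacing $\beta-\psi$ with its mean in (5.3) costs $O(\epsilon^{3/2})$ in $L^2(\Omega^0)$. What remains is $\frac{C\epsilon}2(\overline\beta-\overline\psi)(1-x_2)$, whose norm is the leading term of (5.4). □

**5.3. The choice of the coefficient.** The law [7, (5.3)] is (5.1) with $b=\beta(\cdot,0)$. This function is smooth and positive, so the existence and uniqueness part of [7, thm. 5.1] holds. Its bound $c\,\epsilon^{3/2}$ does not.

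PROPOSITION 3. *Let $b=\beta(\cdot,0)$. If $C\neq0$ and $f$ is not constant, then*

$$\lim_{\epsilon\to0}\ \epsilon^{-1}\|u^\epsilon-\Upsilon_\epsilon^b\|_{L^2(\Omega^0)}=\frac{|C|}2\sqrt{\frac L3}\;(\overline\beta-\overline\psi)>0 .$$

*Proof.* By theorem 3.1, $b$ is not constant. Lemma 5.1 gives $\overline\psi<\overline b=\overline\beta$, and (5.4) applies. □

REMARK 5.2. *The proof in* [7] *uses the bound $\|\nabla(u^\epsilon-u^1)\|_{L^2}\le c\,\epsilon$. That gradient contains the term $a(\nabla\beta)(x/\epsilon)$, whose norm is of order $\sqrt\epsilon$. The numerical slope reported in* [7] *was measured for $\epsilon\in[0.1,1]$, a range in which the remainder in* (5.4) *may dominate. We have not repeated those computations.*

Formula (5.3) shows how to repair the law: $b$ should be chosen so that $\psi=\beta$. The following lemma, proved in appendix A.3, makes this possible.

LEMMA 5.3. *One has $1+\partial_2\beta>0$ in $Z$.*

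PROPOSITION 4. *Let*

$$b_*(y_1):=\frac{\beta(y_1,0)}{1+\partial_2\beta(y_1,0)}.$$

*With this coefficient, problem* (5.1) *has a unique solution, and*

$$\|u^\epsilon-\Upsilon_\epsilon^{b_*}\|_{L^\infty(\Omega^0)}\le c\,\epsilon^2 .$$

*Proof.* By lemma 5.3, $b_*$ is smooth and positive. The function $\beta$ solves (5.2) with $b=b_*$, so $\psi=\beta$ and the leading term of (5.3) vanishes. □

Like the law of [7], this one involves only the first cell problem, and its coefficient depends neither on $C$ nor on a previously computed macroscopic solution.

**Appendix A. The cell problems.** The map

$$\zeta(y):=e^{-y_2+iy_1}$$

is a conformal bijection from $Z$ onto $D\setminus\{0\}$, where

$$D:=\{\rho e^{i\theta}:\ 0\le\rho<e^{-f(\theta)}\}.$$

It sends $P^0$ to $\partial D$, $\Gamma$ to the unit circle, and $Z^+$ to $B\setminus\{0\}$, where $B$ is the unit disc. It preserves harmonicity and the Dirichlet integral. The domain $D$ is bounded and Lipschitz, and it contains the closed unit disc because $f\le-\delta$.

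**A.1. The Dirichlet cell problem.** *Proof.* [of theorem 3.1] Let $V\in H^1(D)$ be the harmonic function with trace $h\circ\zeta^{-1}$, and set $v=V\circ\zeta$. Then $v$ solves the cell problem, and (M) gives $\min h\le v\le\max h$. The mean value property gives $\overline v=V(0)$. Let $K$ be the maximum of $|\nabla V|$ on the closed unit disc. For $y_2\ge0$ we have $|\zeta|=e^{-y_2}\le1$, and so

$$|v-\overline v|=|V(\zeta)-V(0)|\le Ke^{-y_2},\qquad|\nabla v|=|\zeta|\,|\nabla V(\zeta)|\le Ke^{-y_2}.$$

Conversely, any solution gives a function $V$ that is harmonic in $D\setminus\{0\}$ with $\nabla V\in L^2$. The holomorphic function $\partial V/\partial\zeta$ is square integrable, so its Laurent series at $0$ has no negative powers. Hence $V$ extends harmonically to $D$, which proves uniqueness.

Finally, if $v$ is constant on $\Gamma$, then $V$ is constant in $B$ by (M), and in $D$ by analyticity. □

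**A.2. The Robin cell problem.** *Proof.* [of lemma 5.1] On the unit circle, $\partial/\partial y_2$ becomes the inward normal derivative. Since the puncture is removable as above, (5.2) amounts to $\psi=\Psi\circ\zeta$, where $\Psi\in H^1(B)$ solves

$$\int_B\nabla\Psi\cdot\nabla V+\int_{\partial B}\frac{\Psi V}b=\int_{\partial B}V,\qquad\forall V\in H^1(B).$$

The Lax-Milgram theorem gives a unique $\Psi$. It is smooth on the closed disc, so (3.1) follows as in A.1. Taking $V=\Psi$ and expanding the square below, we find

$$\int_B|\nabla\Psi|^2+\int_{\partial B}\frac{(b-\Psi)^2}b=\int_{\partial B}(b-\Psi)=2\pi(\overline b-\overline\psi).$$

The left side vanishes only if $\Psi$ is constant and equal to $b$ on $\partial B$. □

**A.3. Positivity of the shear.** *Proof.* [of lemma 5.3] The harmonic function $\phi=y_2+\beta$ vanishes on $P^0$ and is positive for $y_2\ge0$. By (M) in $Z\cap\{y_2<0\}$, it is nonnegative in all of $Z$.

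Let $t>0$. As $P^0$ is a graph, $\phi(y_1,y_2+t)-\phi(y)$ is defined and harmonic in $Z$. Its gradient lies in $L^2(Z)$, and its trace on $P^0$ is Lipschitz and nonnegative. By theorem 3.1 it is nonnegative in $Z$. Dividing by $t$ and letting $t\to0$ gives $\partial_2\phi\ge0$.

The function $\partial_2\phi$ is harmonic and, by (3.1), tends to $1$ as $y_2\to\infty$. It is therefore positive by the strong maximum principle. □

**REFERENCES**

[1] Y. Achdou, O. Pironneau, F. Valentin, *Effective boundary conditions for laminar flows over periodic rough boundaries*, J. Comput. Phys., 147 (1998), 187–218.

[2] G. Allaire, M. Amar, *Boundary layer tails in periodic homogenization*, ESAIM Control Optim. Calc. Var., 4 (1999), 209–243.

[3] Y. Amirat, O. Bodart, *Boundary layer correctors for the solution of Laplace equation in a domain with oscillating boundary*, Z. Anal. Anwend., 20 (2001), 929–940.

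[4] E. S. Asmolov, J. Zhou, F. Schmid, O. I. Vinogradova, *Effective slip-length tensor for a flow over weakly slipping stripes*, arXiv:1212.6127.

[5] M. G. Blyth, C. Pozrikidis, *Heat conduction across irregular and fractal-like surfaces*, Int. J. Heat Mass Transfer, 46 (2003), 1329–1339.

[6] E. Bonnetier, D. Bresch, V. Milišić, *A priori convergence estimates for a rough Poisson-Dirichlet problem with natural vertical boundary conditions*, arXiv:0809.2454.

[7] D. Bresch, V. Milisic, *High order multi-scale wall-laws, Part I: the periodic case*, Quart. Appl. Math., 68 (2010), 229–253; arXiv:math/0611083.

[8] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[9] P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.

[10] W. Jäger, A. Mikelić, *On the roughness-induced effective boundary conditions for an incompressible viscous flow*, J. Differential Equations, 170 (2001), 96–122.

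[11] K. Kamrin, M. Z. Bazant, H. A. Stone, *Effective slip boundary conditions for arbitrary periodic surfaces: the surface mobility tensor*, J. Fluid Mech., 658 (2010), 409–437.

[12] T. V. Nizkaya, E. S. Asmolov, O. I. Vinogradova, *Gas cushion model and hydrodynamic boundary conditions for superhydrophobic textures*, Phys. Rev. E, 90 (2014), 043017.

[13] D. Vandembroucq, S. Roux, *Conformal mapping on rough boundaries I: applications to harmonic problems*, Phys. Rev. E, 55 (1997), 6171–6185.

[14] M. J. Ward, W. D. Henshaw, J. B. Keller, *Summing logarithmic expansions for singularly perturbed eigenvalue problems*, SIAM J. Appl. Math., 53 (1993), 799–828.
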